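\documentclass[leqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}(\mathbb{C}P^N)}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\widim}{\mathrm{Widim}}
\newcommand{\NSA}{\mathrm{NSA}}

\begin{document}

\title[Linear deformations of Brody curves]
{Linear deformations of Brody curves and mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Matsuo and Tsukamoto on the mean
dimension of the space of Brody curves in $\C P^N$, including their formula for
the Riemann sphere. We deform a curve by adding explicit entire functions to its
homogeneous coordinates. This works for degenerate curves too, so no gluing is
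needed, and no differential equation has to be solved. The analysis rests on the
integral formulas of Cauchy, Jensen and Poisson.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Main results}
Every holomorphic curve $f:\C\to\C P^N$ can be written as $f=[F]$ with a
holomorphic map $F:\C\to\C^{N+1}\setminus\{0\}$, called a lift of $f$. The
spherical derivative $|df|\geq 0$ is given by
\[ |df|^2=\frac{1}{4\pi}\Delta\log|F|^2 , \]
where $\Delta$ is the Laplacian in $z=x+y\sqrt{-1}$. The curves with $|df|\leq1$
everywhere are the Brody curves \cite{Brody}. With the topology of locally
uniform convergence they form a compact metrizable space $\M$, on which $\C$
acts by translation. We write $\dim(\M:\C)$ for Gromov's mean dimension of this
action (see Section \ref{subsec: mean dimension}).

Let $D_R(a)$ be the closed disk with center $a$ and radius $R$, and let
$D_R:=D_R(0)$. Put
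\[ A(R,f):=\int_{D_R}|df|^2dxdy,\qquad T(R,f):=\int_1^R A(s,f)\frac{ds}{s}. \]
A Brody curve has the two energy densities
\begin{align*}
 \rho(f)&:=\lim_{R\to\infty}\frac{1}{\pi R^2}\sup_{a\in\C}\int_{D_R(a)}|df|^2dxdy,\\
 \rho_{\NSA}(f)&:=\limsup_{R\to\infty}\frac{2}{\pi R^2}T(R,f).
\end{align*}
Their suprema over $\M$ are denoted by $\rho(\C P^N)$ and $\rho_{\NSA}(\C P^N)$.
The aim of this paper is a short and self-contained proof of the main theorem of
Matsuo--Tsukamoto \cite{MT}:

\begin{theorem}\label{thm: main}
\[ 2(N+1)\rho(\C P^N)\leq\dim(\M:\C)\leq 4N\rho_{\NSA}(\C P^N). \]
\end{theorem}

Integrating $A(s,f)\leq(\rho(f)+o(1))\pi s^2$ gives $\rho_{\NSA}(f)\leq\rho(f)$.
So the two bounds meet when $N=1$:

\begin{corollary}
\[ \dim(\mathcal{M}(\C P^1):\C)=4\rho(\C P^1)=4\rho_{\NSA}(\C P^1). \]
\end{corollary}

The upper bound is due to Tsukamoto \cite{T-Nagoya}, who refined an argument of
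Eremenko \cite[Theorem 2.5]{Eremenko} and Gromov \cite{Gromov}. Its proof is
already short, and we reproduce it with only cosmetic changes. The difficulty
lies in the lower bound. Tsukamoto \cite{T-ETDS} obtained it with the supremum of
$\rho(f)$ taken over elliptic curves only, and the general case is the achievement
of \cite{MT}. Later Tsukamoto \cite{T-Invent} proved that the lower bound is an
equality for all $N$. That paper supplies the opposite inequality and quotes the
lower bound from \cite{MT}.

The argument of \cite{MT} has three parts. Curves that are non-degenerate in the
sense of Yosida are deformed by the implicit function theorem, after a change of
Hermitian metric and an $L^\infty$-theory for $\bar\partial$ on $f^*T\C P^N$.
The deformations are counted by applying the Riemann--Roch formula on a large
torus. Finally, an arbitrary curve is made non-degenerate by gluing infinitely
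many rational curves to it. Our proof uses none of these three parts.

\subsection{Linear deformations}
For a curve $f=[F]$, let $H_F$ be the vector space of holomorphic maps
$U:\C\to\C^{N+1}$ such that
\[ \norm{U}:=\sup_{z\in\C}\frac{|U(z)|}{|F(z)|}<\infty . \]
If $\norm{U}<1$, then $F+U$ has no zeros, and so
\[ f_U:=[F+U] \]
is a holomorphic curve. These are the only deformations we need. Many elements
of $H_F$ can be written down. Take a linear combination $\phi$ of the coordinates
of $F$, divide out its zeros in a large disk, and multiply by a
$\C^{N+1}$-valued polynomial of slightly smaller degree than the number of those
zeros. The directions proportional to $F$ do not move the curve, but we can
exclude them at small cost by requiring $U$ to vanish on a sparse lattice. This
leads to the following result, which is proved in \cite{MT} for non-degenerate $f$.

\begin{theorem}\label{thm: lower}
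Every holomorphic curve $f:\C\to\C P^N$ with $\sup_{\C}|df|<1$ satisfies
\[ \dim(\M:\C)\geq 2(N+1)\rho(f). \]
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm: main}, assuming Theorem \ref{thm: lower}]
For $f\in\M$ and $0<c<1$, Theorem \ref{thm: lower} applies to $f(cz)$, whose
energy density is $c^2\rho(f)$. The supremum over $c$ and $f$ gives the lower
bound. The upper bound is proved in Section \ref{sec: upper}.
\end{proof}

Several ingredients are borrowed. The plan of mapping a ball of a normed space
into $\M$ with uniformly bounded loss of distance comes from \cite{T-ETDS,MT},
as does the rescaling above. The paper \cite{MT} also imposes vanishing at a
negligible number of points, in its case near the boundary of a square.
Deforming homogeneous coordinates is familiar for compact curves, where it is
expressed by the Euler sequence. Averaging over hyperplanes is classical in
Nevanlinna theory. Dividing out zeros is a standard way to construct elements of
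weighted spaces of entire functions; see for example \cite{MMO}. Our contribution
is Propositions \ref{prop: deformation} and \ref{prop: space} below, which
replace the two analytic propositions of \cite[Section 3]{MT} and need no
non-degeneracy assumption.

\section{Some preliminaries}

\subsection{Curves in homogeneous coordinates}
We use the Hermitian product $\langle u,v\rangle=\sum u_i\bar v_i$ on $\C^{N+1}$.
For $u\neq0$, the component of $v$ orthogonal to $u$ has length $|u\wedge v|/|u|$.
Computing the Laplacian of $\log|F|^2$ gives
\begin{equation}\label{eq: derivative}
 \sqrt{\pi}\,|df|=\frac{|F\wedge F'|}{|F|^2}.
\end{equation}
This is the dilatation of $f$ for the Fubini--Study distance $d$, normalized by
\begin{equation}\label{eq: distance}
 \cos\bigl(\sqrt{\pi}\,d([u],[v])\bigr)=\frac{|\langle u,v\rangle|}{|u||v|},\qquad
 \sin\bigl(\sqrt{\pi}\,d([u],[v])\bigr)=\frac{|u\wedge v|}{|u||v|}.
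\end{equation}
In particular Brody curves are $1$-Lipschitz.

Let $J(r,\Phi)$ denote the mean value of $\log|\Phi|$ over the circle $|z|=r$.
For an entire function $\phi\not\equiv0$, let $n(s,\phi)$ be the number of its
zeros in $|z|<s$, counted with multiplicity. Jensen's formula, applied to $\phi$
and to a lift $F$ of $f$, says that for $0<R<r$
\begin{equation}\label{eq: Jensen}
\begin{split}
 J(r,\phi)-J(R,\phi)&=\int_R^r n(s,\phi)\frac{ds}{s},\\
 J(r,F)-J(R,F)&=\int_R^r A(s,f)\frac{ds}{s}.
\end{split}
\end{equation}

For $L>0$ put $\Gamma_L:=L\mathbb{Z}+L\sqrt{-1}\,\mathbb{Z}$. Each point of the
plane lies within distance $L$ of $\Gamma_L$, and for fixed $L$
\[ \nu_L(r):=\#(\Gamma_L\cap D_r)=\pi r^2/L^2+O(r)\qquad(r\to\infty). \]

\subsection{Review of mean dimension}\label{subsec: mean dimension}
A continuous map on a compact metric space $X$ is an $\varepsilon$-embedding if
all its fibers have diameter at most $\varepsilon$. The least dimension of a
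finite polyhedron into which $X$ has an $\varepsilon$-embedding is denoted by
$\widim_\varepsilon X$. For $R>0$ put
\[ d_R(f,g):=\max_{z\in D_R}d(f(z),g(z))\qquad(f,g\in\M). \]
This is a metric by the identity theorem, and it induces the topology of $\M$ by
compactness. Since $\sup_{a\in D_R}d_1(f(\cdot+a),g(\cdot+a))=d_{R+1}(f,g)$, the
definition of mean dimension \cite{Gromov,LW} takes the form
\begin{equation}\label{eq: mean dimension}
 \dim(\M:\C)=\sup_{\varepsilon>0}\,\lim_{R\to\infty}
 \frac{\widim_\varepsilon(\M,d_R)}{\pi R^2}.
\end{equation}
The limit in $R$ exists by the Ornstein--Weiss lemma
\cite[pp.~335--338]{Gromov}, and so does the limit defining $\rho(f)$.

For a normed space $V$, let $B_\delta(V)$ be its closed ball of radius $\delta$
about the origin. The following lemma is Gromov's \cite[p.~333]{Gromov}. We
include the standard proof.

\begin{lemma}\label{lem: ball}
If $V$ is finite dimensional and $0<\varepsilon<\delta$, then
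$\widim_\varepsilon B_\delta(V)\geq\dim_{\mathbb{R}}V$.
\end{lemma}

\begin{proof}
Let $p$ be an $\varepsilon$-embedding of $B:=B_\delta(V)$ into a finite
polyhedron $K$, and take $\varepsilon<\varepsilon'<\delta$. By compactness we can
subdivide $K$ so that the preimage of the open star of each vertex $v$ has
diameter at most $\varepsilon'$. Choose a point $x_v$ in each non-empty preimage,
and put $\psi(x):=\sum_v\lambda_v(p(x))x_v$, where the $\lambda_v$ are the
barycentric coordinates. Then $\norm{\psi(x)-x}\leq\varepsilon'$. If
$\norm{y}\leq\delta-\varepsilon'$, the map $x\mapsto y+x-\psi(x)$ sends $B$ into
itself, and Brouwer's fixed point theorem gives $y\in\psi(B)$. Thus $\psi(B)$
contains a ball. It also lies in finitely many real affine subspaces of dimension
at most $\dim K$. Hence $\dim K\geq\dim_{\mathbb{R}}V$.
\end{proof}

\section{Proof of Theorem \ref{thm: lower}}

We deduce the theorem from two propositions, which are proved in Sections
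\ref{sec: deformation} and \ref{sec: space}.

\begin{proposition}\label{prop: deformation}
Let $0<\delta\leq1/5$, and let $f=[F]$ be a holomorphic curve with
$|df|\leq1-4\delta$.

\noindent
(i) The assignment $U\mapsto f_U$ is a continuous map from $B_\delta(H_F)$ to $\M$.

\noindent
(ii) Let $U_1,U_2\in B_\delta(H_F)$ and $L\geq1$. Suppose that $W:=U_2-U_1$
vanishes at a point $a$, and that $|W(b)|=\norm{W}\,|F(b)|$ at some point
$b\in D_L(a)$. Then
\[ \norm{W}\leq240L\max_{z\in D_{4L}(a)}d\bigl(f_{U_1}(z),f_{U_2}(z)\bigr). \]
\end{proposition}

\begin{proposition}\label{prop: space}
For each $t>1$ there is a constant $C=C(N,t)$ with the following property. For
every holomorphic curve $f=[F]$ and every $R>0$ there is a finite dimensional
complex subspace $E\subset H_F$ such that:

\noindent
(i) $\dim_\C E\geq(N+1)\bigl(A(R,f)-C\bigr)$.

\noindent
(ii) For each $U\in E$, the supremum of $|U|/|F|$ over $\C$ is attained in
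$D_{t^2R}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm: lower}]
Fix $0<\delta\leq1/5$ with $|df|\leq1-4\delta$. Fix also $t>1$, $L\geq1$ and
$0<\varepsilon<\delta/(240L)$. Given $R>0$, put $S:=t^2R$, take $E$ from
Proposition \ref{prop: space}, and let
\[ V:=\{U\in E\mid U=0\text{ on }\Gamma_L\cap D_{S+L}\}. \]
Each lattice point imposes $N+1$ linear conditions, so
\[ \dim_{\mathbb{R}}V\geq2(N+1)\bigl(A(R,f)-C-\nu_L(S+L)\bigr). \]

Let $U_1,U_2\in B_\delta(V)$ and $W:=U_2-U_1$. The function $|W|/|F|$ attains its
supremum at some $b\in D_S$. Choose $a\in\Gamma_L$ with $|a-b|\leq L$. Then
$W(a)=0$ and $D_{4L}(a)\subset D_{S+5L}$, so Proposition \ref{prop: deformation}
(ii) gives
\[ \norm{U_2-U_1}\leq240L\,d_{S+5L}(f_{U_1},f_{U_2}). \]
Therefore the composition of $U\mapsto f_U$ with an $\varepsilon$-embedding of
$(\M,d_{S+5L})$ is a $240L\varepsilon$-embedding of $B_\delta(V)$. Since
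$240L\varepsilon<\delta$, Lemma \ref{lem: ball} shows that
\[ \widim_\varepsilon(\M,d_{S+5L})\geq2(N+1)\bigl(A(R,f)-C-\nu_L(S+L)\bigr). \]
The same inequality holds for every translate of $f$, so we may replace $A(R,f)$
by $\sup_{a\in\C}\int_{D_R(a)}|df|^2dxdy$. Now divide by $\pi(S+5L)^2$ and let
$R\to\infty$. By (\ref{eq: mean dimension}),
\[ \dim(\M:\C)\geq2(N+1)\left(\frac{\rho(f)}{t^4}-\frac{1}{L^2}\right). \]
It remains to let $t\to1$ and $L\to\infty$.
\end{proof}

\section{Proof of Proposition \ref{prop: deformation}}\label{sec: deformation}

For every $U\in B_\delta(H_F)$ we have
\begin{equation}\label{eq: comparable}
 \tfrac45|F|\leq|F+U|\leq\tfrac65|F|.
\end{equation}

\begin{proof}[Proof of (i)]
Fix $a\in\C$ and consider the entire function
$\ell(z):=\langle F(z),F(a)\rangle/|F(a)|$. Since $f$ is $1$-Lipschitz,
(\ref{eq: distance}) gives $|\ell|\geq\cos(\sqrt{\pi}/2)|F|\geq|F|/2$ on
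$D_{1/2}(a)$. On this disk put $\tilde F:=F/\ell$ and $\tilde U:=U/\ell$. Then
\[ |\tilde F(a)|=1,\qquad \langle\tilde F(z),\tilde F(a)\rangle\equiv1,\qquad
   |\tilde U|\leq\delta|\tilde F|\leq2\delta . \]
The second relation shows that $\tilde F'(a)$ is orthogonal to $\tilde F(a)$, so
$|\tilde F'(a)|=\sqrt{\pi}\,|df|(a)$ by (\ref{eq: derivative}). Cauchy's estimate
gives $|\tilde U'(a)|\leq4\delta$. Applying (\ref{eq: derivative}) to the local
lift $\tilde F+\tilde U$ of $f_U$, we get
\[ |df_U|(a)\leq\frac{|\tilde F'(a)+\tilde U'(a)|}{\sqrt{\pi}\,|\tilde F(a)+\tilde U(a)|}
   \leq\frac{|df|(a)+3\delta}{1-\delta}\leq1. \]
Thus $f_U\in\M$. The map $U\mapsto f_U$ is continuous because convergence in
$H_F$ implies locally uniform convergence.
\end{proof}

\begin{proof}[Proof of (ii)]
Put $G:=F+U_1$, so that $f_{U_1}=[G]$ and $f_{U_2}=[G+W]$. Put $D:=D_{4L}(a)$ and
$\eta:=\max_{z\in D}d(f_{U_1}(z),f_{U_2}(z))$. We split $W$ into components
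parallel and orthogonal to $G$:
\[ W=hG+W^\perp,\qquad h:=\frac{\langle W,G\rangle}{|G|^2}. \]
The function $h$ is smooth, $h(a)=0$, and $|h|\leq\frac54\norm{W}$ by
(\ref{eq: comparable}). The orthogonal component is controlled by the distance
between the two curves: by (\ref{eq: distance}) and (\ref{eq: comparable}),
\begin{equation}\label{eq: perp}
 \frac{|W^\perp|}{|G|}=\frac{|G\wedge(G+W)|}{|G|^2}
 \leq\frac{|G+W|}{|G|}\sqrt{\pi}\,\eta\leq3\eta\qquad\text{on }D.
\end{equation}

Next we show that $h$ is almost holomorphic. Since $W$ and $G$ are holomorphic,
\[ \frac{\partial h}{\partial\bar z}
   =\frac{\langle W,G'\rangle-h\langle G,G'\rangle}{|G|^2}
   =\frac{\langle W^\perp,G'\rangle}{|G|^2}. \]
Only the component of $G'$ orthogonal to $G$ contributes here. Its length is
$\sqrt{\pi}\,|df_{U_1}|\,|G|\leq2|G|$, by (\ref{eq: derivative}) and (i). Hence
$|\partial h/\partial\bar z|\leq6\eta$ on $D$.

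Write down the Cauchy--Pompeiu formula on $D$ at the points $b$ and $a$, and
subtract. Since $h(a)=0$, we obtain
\[ h(b)=\frac{1}{2\pi\sqrt{-1}}\int_{\partial D}\frac{(b-a)h(z)}{(z-b)(z-a)}\,dz
   -\frac1\pi\int_D\frac{\partial h}{\partial\bar z}
    \left(\frac{1}{z-b}-\frac{1}{z-a}\right)dxdy. \]
On $\partial D$ we have $|z-a|=4L$ and $|z-b|\geq3L$, while $|b-a|\leq L$. So the
first term has modulus at most $\frac13\sup|h|\leq\frac{5}{12}\norm{W}$. For any
point $c$ we have
\[ \int_D\frac{dxdy}{|z-c|}\leq\int_{D_{4L}(c)}\frac{dxdy}{|z-c|}=8\pi L, \]
so the second term has modulus at most $96L\eta$. Together with
(\ref{eq: comparable}) and (\ref{eq: perp}), this gives
\[ \tfrac56\norm{W}\leq\frac{|W(b)|}{|G(b)|}\leq|h(b)|+3\eta
   \leq\tfrac{5}{12}\norm{W}+100L\eta . \]
Therefore $\norm{W}\leq240L\eta$.
\end{proof}

\section{Study of $H_F$: proof of Proposition \ref{prop: space}}\label{sec: space}

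Put $r:=tR$. We first choose a good linear combination of the coordinates of $F$.
Let $\mu$ be the uniform probability measure on the unit sphere of $\C^{N+1}$.
By unitary invariance, the integral
\[ \kappa:=\int\log\frac{|v|}{|\langle v,e\rangle|}\,d\mu(e) \]
has the same value for all $v\neq0$. It is finite, because for $|v|=1$ the
variable $|\langle v,e\rangle|^2$ has the bounded density $N(1-s)^{N-1}$ on
$[0,1]$. Substitute $v=F(z)$ and average over $|z|=r$. Fubini's theorem gives a
unit vector $e$ such that the entire function $\phi:=\langle F,e\rangle$
satisfies
\begin{equation}\label{eq: proximity}
 |\phi|\leq|F|\ \text{ on }\C,\qquad J(r,F)-J(r,\phi)\leq\kappa .
\end{equation}
In particular $\phi\not\equiv0$. Let $n:=n(r,\phi)$. By (\ref{eq: Jensen}) and
(\ref{eq: proximity}),
\begin{equation}\label{eq: zeros}
\begin{split}
 n\log t&\geq J(r,\phi)-J(R,\phi)\\
 &\geq J(r,F)-\kappa-J(R,F)\geq A(R,f)\log t-\kappa .
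\end{split}
\end{equation}

Let $q$ be the monic polynomial of degree $n$ whose zeros are those of $\phi$ in
$|z|<r$, so that $\phi/q$ is entire. Let $k=k(N,t)$ be the least positive integer
with
\[ k\log t\geq\frac{t+1}{t-1}\,\kappa , \]
and define
\[ E:=\left\{\frac{\phi}{q}\,P\ \middle|\ P\text{ is a $\C^{N+1}$-valued polynomial, }
   \deg P\leq n-k\right\}. \]
(If $n<k$, then $E=\{0\}$.) We have $\dim_\C E\geq(N+1)(n-k)$. By
(\ref{eq: zeros}), condition (i) holds with $C:=k+\kappa/\log t$.

It remains to prove (ii) and the inclusion $E\subset H_F$. Take a non-zero
$U=\phi P/q$ in $E$, and let $m>0$ be the maximum of $|U|/|F|$ on the circle
$|z|=r$. Both claims follow once we show that
\begin{equation}\label{eq: tail}
 |U(z)|\leq m|F(z)|\qquad\text{for }|z|\geq tr=t^2R .
\end{equation}
The map $w(z):=(z/r)^kP(z)/q(z)$ is holomorphic in a neighborhood of
$\{|z|\geq r\}\cup\{\infty\}$, so $\log|w|$ is subharmonic there. On the circle
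$|\zeta|=r$, away from the finitely many zeros of $\phi$,
\[ \log|w|=\log\frac{|U|}{|\phi|}\leq\log m+\log\frac{|F|}{|\phi|}. \]
By (\ref{eq: proximity}), the last term is non-negative and has mean value at
most $\kappa$. For $|z|\geq tr$, the Poisson kernel of the exterior of this circle
satisfies
\[ \frac{|z|^2-r^2}{|z-\zeta|^2}\leq\frac{|z|+r}{|z|-r}\leq\frac{t+1}{t-1}. \]
Bounding $\log|w|$ by the Poisson integral of its boundary values, we find
\[ \log|w(z)|\leq\log m+\frac{t+1}{t-1}\,\kappa\leq\log m+k\log t
   \qquad(|z|\geq tr). \]
Since $|\phi|\leq|F|$, it follows that
\[ \frac{|U(z)|}{|F(z)|}\leq\frac{|P(z)|}{|q(z)|}
   =\Bigl(\frac{r}{|z|}\Bigr)^k|w(z)|\leq m\qquad(|z|\geq tr). \]
This is (\ref{eq: tail}), and the proposition is proved. \qed

\section{Sampling: proof of the upper bound}\label{sec: upper}

This section follows \cite[Section 2]{T-Nagoya} and \cite[Theorem 2.5]{Eremenko}.
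Fix $L>0$ with $1/L^2>2\rho_{\NSA}(\C P^N)$.

\begin{lemma}\label{lem: uniqueness}
Two Brody curves that agree on $\Gamma_L$ are equal.
\end{lemma}

\begin{proof}
Suppose that $f=[F]$ and $g=[G]$ are distinct and agree on $\Gamma_L$. Some
coordinate $\phi$ of $F\wedge G$ is not identically zero. It vanishes on
$\Gamma_L$ and satisfies $|\phi|\leq|F||G|$. By (\ref{eq: Jensen}),
\[ \frac{\pi r^2}{2L^2}-O(r)\leq J(r,\phi)\leq J(r,F)+J(r,G)
   =T(r,f)+T(r,g)+O(1). \]
Thus $1/L^2\leq\rho_{\NSA}(f)+\rho_{\NSA}(g)$, contrary to the choice of $L$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm: main}]
Let $\varepsilon>0$. There is $K>0$ such that any $f,g\in\M$ agreeing on
$\Gamma_L\cap D_K$ satisfy $d_L(f,g)\leq\varepsilon$. Otherwise the compactness of
$\M$ would give, in the limit $K\to\infty$, two distinct curves agreeing on
$\Gamma_L$, against Lemma \ref{lem: uniqueness}.

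The disks $D_L(a)$ with $a\in\Gamma_L\cap D_{R+L}$ cover $D_R$. Applying the
previous paragraph to the translates by these $a$, we see that restriction to
$\Gamma_L\cap D_{R+L+K}$ is an $\varepsilon$-embedding of $(\M,d_R)$ into a
product of $\nu_L(R+L+K)$ copies of $\C P^N$. This product is a finite polyhedron,
so
\[ \widim_\varepsilon(\M,d_R)\leq2N\nu_L(R+L+K). \]
By (\ref{eq: mean dimension}), $\dim(\M:\C)\leq2N/L^2$. Letting $1/L^2$ decrease
to $2\rho_{\NSA}(\C P^N)$ completes the proof.
\end{proof}

\end{document}
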